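# Low-Density GKP Codes Achieve the Energy-Constrained Capacity of the Pure-Loss Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gottesman–Kitaev–Preskill (GKP) codes are the quantum counterpart of lattice codes. We prove that finite-energy GKP codes achieve the quantum capacity of the pure-loss channel for every transmissivity and every photon budget. More generally, they achieve the coherent information of a single-mode channel at any thermal input. The number of modes touched by a stabilizer generator is bounded by a constant that depends neither on the block length nor on the gap to capacity. The same codes approach the Buser–Sarnak distance and, under lattice decoding, the Holevo–Werner rate of the Gaussian displacement channel. If long generators are allowed, each of them can be made to act on only two neighboring modes of a line. The proof carries the expansion argument for Low-Density Construction-A lattices over to symplectic lattices.

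## I. Introduction

Our subject is the transmission of quantum information over bosonic channels with lattice codes. These codes were introduced by Gottesman, Kitaev and Preskill [1]. Harrington and Preskill [2] combined them with an averaging argument of Buser and Sarnak [3]. They reached the Holevo–Werner rate $\log(1/e\sigma^2)$ [4] of the Gaussian displacement channel whenever $1/e\sigma^2$ is an integer. For the pure-loss channel, Noh, Albert and Jiang [5] came within a constant of capacity. Zheng *et al.* [6] closed the gap for a discrete set of transmissivities, and Subramanian, Zheng and Jiang [7] removed the integrality restrictions for both channels.

All these rates are obtained in the limit of infinite energy. With a budget of $N$ photons per mode, the quantum capacity of the pure-loss channel of transmissivity $1/2<\eta<1$ is [4], [8]
$$Q(\eta,N)=g(\eta N)-g((1-\eta)N),\qquad g(x)=(x+1)\log(x+1)-x\log x.$$
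Mandal *et al.* [9] recently reached it with polar codes. For GKP codes, [5] gives numerical evidence of optimality under an energy constraint, but we know of no proof that they achieve $Q(\eta,N)$. The corresponding classical question was answered by Erez and Zamir [10] and by Ling and Belfiore [11].

A second question is whether such codes can have sparse stabilizers. Sparse GKP codes have been obtained by concatenation with quantum LDPC codes [12], and are the subject of recent work by Hillmann, Eisert and Arzani [13]. For qubits, good LDPC codes exist [14]. Mittal *et al.* [15] showed that they approach the hashing bound and the erasure capacity (see also [16]), with a check weight that depends on the gap. On the erasure channel this dependence is unavoidable, by a theorem of Delfosse and Zémor [17].

Classical lattices escape the analogous obstruction. Di Pietro, Zémor and Boutros [18] proved that Low-Density Construction-A (LDA) lattices achieve the capacity of the Gaussian channel, for $\mathrm{SNR}>1$, with constant degrees. They fix an expanding graph and put random labels from a large alphabet on its edges. We use this idea to answer both questions.

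### A. Contributions and relation to earlier work

Without its technical details, our result is the following.

**Theorem 1.** *For every $1/2<\eta<1$ and every $N>0$, finite-energy GKP codes achieve $Q(\eta,N)$. Their stabilizer generators can be chosen in either of two ways:*

1. *their weight is at most a constant $w(\eta)$, and their Euclidean length depends on the gap to capacity but not on the number of modes;*
2. *each of them acts on at most two neighboring modes of a line.*

The precise statement is Theorem 2 of Section VII, which also covers other channels and the code distance. To our knowledge, the following points are new:

- The energy constraint is met exactly, with the usual Gaussian envelope, at every noise level.
- The weight stays fixed as the gap to capacity closes. Only the length of the generators grows, polynomially in the inverse gap.
- Codes of fixed weight approach the distance that [2], [3] obtain with dense lattices.

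Several ingredients come from elsewhere. Our ensemble is a sparse version of the one in [3]. The analysis of a vector through the neighborhood of its support, with a minimum distance bound for the small supports, is that of [18]. Local randomization of a fixed good quantum LDPC code is used in [15]. The passage from a second moment to a decoder is the decoupling method [19], and second moments of dense GKP ensembles were computed in [20]. Our main technical addition is a mean value inequality for sparse symplectic lattices (Lemma 6). It applies to all test functions of bounded energy, and this is what decoupling requires.

### B. Outline

Section II recalls GKP codes and Section III states two analytic lemmas. Section IV defines the ensemble and Section V explains the argument informally. Section VI treats expansion. The proof is in Section VII, and Section VIII discusses its limits. The appendices prove Lemmas 1–3.

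### C. Notation

Logarithms are in base 2. The number of modes is $n$, and $[n]=\{1,\dots,n\}$. A point of phase space is $\mathbf x=(\mathbf q,\mathbf p)\in\mathbb R^{2n}$. Its *support* is the set of modes $i$ with $(q_i,p_i)\ne(0,0)$, and its *weight* is the size of that set. We put $\omega(\mathbf x,\mathbf x')=\mathbf q\cdot\mathbf p'-\mathbf p\cdot\mathbf q'$. The same terms are used over a prime field. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$, and $\hat N$ is the total photon number.

## II. Lattices and GKP codes for bosonic channels

The displacement operators on $L^2(\mathbb R^n)$ are $D(\mathbf x)=\exp\big(i\sqrt{2\pi}(\mathbf p\cdot\hat{\mathbf q}-\mathbf q\cdot\hat{\mathbf p})\big)$. They satisfy $D(\mathbf x)D(\mathbf y)=e^{-2\pi i\omega(\mathbf x,\mathbf y)}D(\mathbf y)D(\mathbf x)$.

**Definition 1 (GKP lattice).** A *GKP lattice* is a full-rank lattice $\Lambda\subset\mathbb R^{2n}$ on which $\omega$ takes integer values. Its dual is $\Lambda^\perp=\{\mathbf x:\omega(\mathbf x,\Lambda)\subseteq\mathbb Z\}$. Its *logical dimension* is its covolume $M$, and its *rate* is $\frac1n\log M$. The points of $\Lambda^\perp\setminus\Lambda$ are called *logical*. The *distance* $\Delta(\Lambda)$ is their minimum Euclidean norm.

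**Definition 2 (Sparse and chain lattices).** A lattice is *$(w,L)$-sparse* if it has a generating set of vectors of weight at most $w$ and norm at most $L$, with each mode in the support of at most $w$ of them. It is a *chain lattice* if it is generated by vectors each supported inside a set $\{i,i+1\}$.

The next lemma is the standard description of the ideal codewords [1]. Appendix A recalls its proof.

**Lemma 1 (Ideal codewords).** *There is a continuous linear map $W$ from the Schwartz space to $\mathbb C^M$ with the following properties.*

1. *For $\mathbf x\in\Lambda^\perp$ we have $WD(\mathbf x)=P_{\mathbf x}W$, with $P_{\mathbf x}$ unitary, and scalar if $\mathbf x\in\Lambda$. One $P_{\mathbf x}$ from each class of $\Lambda^\perp/\Lambda$ gives an orthogonal basis of the $M\times M$ matrices.*
2. *If $W_{\mathbf s}=WD(\mathbf s)$ and $\mathbf s$ is uniform on a fundamental domain of $\Lambda^\perp$, then $\mathbb E_{\mathbf s}\|W_{\mathbf s}\psi\|^2=\|\psi\|^2$.*

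The $M$ distributions that form $W_{\mathbf s}^\dagger$ are the ideal codewords. The *syndrome* $\mathbf s$ fixes the eigenvalues of the stabilizers.

**Definition 3 (Finite-energy code).** An *envelope* is a single-mode state $\rho$ that is either thermal or supported on finitely many Fock states. Its mean photon number is denoted $\bar n$. Put $\varrho=\rho^{\otimes n}$. The *finite-energy code* $\mathcal C(\Lambda,\mathbf s,\rho)$ is the range of $\varrho^{1/2}W_{\mathbf s}^\dagger$.

This is well defined, because $\varrho^{1/2}$ maps $L^2$ continuously into the Schwartz space. For thermal $\rho$ we have $\varrho^{1/2}\propto e^{-\beta\hat N}$, which gives the usual finite-energy GKP code [21].

**Definition 4 (Reliability).** A sequence of GKP lattices is *reliable* for a single-mode channel $\mathcal N$ with envelope $\rho$ if, for suitable syndromes, $\mathcal C(\Lambda,\mathbf s,\rho)$ has a subspace of dimension $(1-o(1))M$ such that:

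- its maximally mixed state has mean photon number at most $(1+o(1))n\bar n$;
- its entanglement fidelity, after $\mathcal N^{\otimes n}$ and a suitable decoder, tends to 1.

The syndrome is part of the code, so no shared randomness is involved. We write $H_B$ and $H_E$ for the entropies of the outputs of $\mathcal N$ and of its complementary channel on $\rho$. We always assume that $H_B$ is finite, and then so is $H_E\le H_B+H(\rho)$. The coherent information is $I_c(\rho,\mathcal N)=H_B-H_E$.

**Definition 5 (Lattice decoding).** The *displacement channel* of variance $\sigma^2$ applies $D(\mathbf z)$ to the ideal code, where $\mathbf z$ has density $\sigma^{-2n}e^{-\pi\|\mathbf z\|^2/\sigma^2}$. Measuring the generators reveals $\mathbf z$ modulo $\Lambda^\perp$. *Lattice decoding* undoes the shortest representative. It succeeds when the point of $\Lambda^\perp$ closest to $\mathbf z$ lies in $\Lambda$.

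## III. Two useful lemmas

The first lemma expresses the violation of the error-correction conditions as a sum over logical points. For an $M\times M$ matrix $Z$, write $Z^\circ=Z-\operatorname{Tr}(Z)I/M$. The proof is in Appendix B.

**Lemma 2 (Average over syndromes).** *If $A$ is a finite sum of operators $|\phi\rangle\langle\psi|$ with $\phi,\psi$ Schwartz, then*
$$\mathbb E_{\mathbf s}\big\|(W_{\mathbf s}AW_{\mathbf s}^\dagger)^\circ\big\|_2^2=\frac1M\sum_{\mathbf x\in\Lambda^\perp\setminus\Lambda}\big|\operatorname{Tr}[D(\mathbf x)A]\big|^2 .$$

The second lemma compares certain singular measures with Lebesgue measure. On $L^2(\mathbb R^2)$ let
$$\mathsf H=-\tfrac1{2\pi}(\partial_q^2+\partial_p^2)+\tfrac\pi2(q^2+p^2)-1,\qquad J=\big(1+\theta(1+\mathsf H)\big)^3,$$
where $0<\theta\le1$. We use a classical fact [22, Ch. 1]:

> **(H)** The Fock matrix elements $\mathbf x\mapsto\langle j|D(\mathbf x)|k\rangle$ of one mode form an orthonormal basis of $L^2(\mathbb R^2)$. They are eigenfunctions of $\mathsf H$ with eigenvalue $j+k$.

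For $0<u\le1$, an integer $d\ge2$ and $q_0\in\mathbb R$, define four measures on $\mathbb R^2$:
$$\mu_1=\frac ud\sum_{k\in\mathbb Z}\delta_{q_0+uk}\otimes dp,\quad \mu_2=\frac ud\,\delta_0\otimes dp,\quad \mu_3=\delta_0\otimes\sum_{b\in\mathbb Z}\delta_{b/u},\quad \mu_4=\delta_0\otimes\sum_{b\ne0}\delta_{b/u}.$$

**Lemma 3 (Sampling).** *There is an absolute constant $C_0\ge1$ with the following property. Put $\kappa=C_0d\theta^{-3}$ and $(c_1,c_2,c_3,c_4)=(1+\kappa u,\ \kappa u,\ \kappa,\ \kappa u)$. For every Schwartz function $f$ on $\mathbb R^{2n}$ and all $j_1,\dots,j_n\in\{1,2,3,4\}$,*
$$\int|f|^2\,d(\mu_{j_1}\otimes\cdots\otimes\mu_{j_n})\le d^{-n}c_{j_1}\cdots c_{j_n}\,\langle f,J^{\otimes n}f\rangle .$$
*The offset $q_0$ may vary from mode to mode.*

The proof is in Appendix C.

## IV. The random ensemble

A lattice of the ensemble is built in four steps.

1. Fix a prime $d$ and a stabilizer code $C\subseteq C^\perp\subseteq\mathbb F_d^{2n}$ of dimension $n-K$, with $K\ge1$. Let $d_H$ be the minimum weight in $C^\perp\setminus C$.
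2. Fix a simple graph $\mathcal G$ on $[n]$, the *skeleton*, and a number $0<u\le1$.
3. Draw a symmetric real matrix $X$. Its diagonal entries and its entries on the edges of $\mathcal G$ are independent and uniform in $[0,d)$. All other entries are zero.
4. Put
$$\Gamma_X(\mathbf a,\mathbf b)=\Big(\frac ud\,\mathbf a,\ \frac{\mathbf b+X\mathbf a}{u}\Big),\qquad \Lambda_X=\Gamma_X\big(C+d\mathbb Z^{2n}\big).$$

Thus $\Lambda_X$ is a Construction-A lattice, sheared along the edges of $\mathcal G$ and then squeezed. Since $X$ is symmetric, $\omega(\Gamma_X\mathbf v,\Gamma_X\mathbf v')=\omega(\mathbf v,\mathbf v')/d$. Hence $\Lambda_X$ is a GKP lattice, with
$$\Lambda_X^\perp=\Gamma_X\big(C^\perp+d\mathbb Z^{2n}\big),\qquad M=d^K .$$

For $S\subseteq[n]$, let $\partial S$ be the set of vertices outside $S$ that have a neighbor in $S$. If $\mathbf v$ has support $S$, then $\Gamma_X\mathbf v$ is supported inside $S\cup\partial S$.

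**Lemma 4 (Effect of the labels).** *Let $\mathbf a\in\mathbb Z^n$ have support $S$. The coordinates of $X\mathbf a$ outside $S\cup\partial S$ are zero. Those in $S\cup\partial S$ are independent and uniform modulo $d$.*

*Proof.* The first claim is clear. To $i\in S$ assign the label $X_{ii}$. To $i\in\partial S$ assign a label $X_{ij}$, where $j\in S$ is a neighbor of $i$. The label assigned to $i$ appears in $(X\mathbf a)_i$ with a non-zero integer coefficient. It appears in no other coordinate: in the second case, its coefficient in $(X\mathbf a)_j$ is $a_i=0$. Condition on all unassigned labels. A non-zero integer multiple of a uniform variable on $[0,d)$ is uniform modulo $d$, and the claim follows. ∎

## V. Overview of the proof

In the dense ensemble of [3], every coordinate of $X\mathbf a$ is uniform whenever $\mathbf a\ne\mathbf 0$. As $u\to0$, the expected number of logical points in a region tends to $M$ times its volume. We need an upper bound of this kind for a sparse $X$, up to a factor $2^{\gamma n}$ with $\gamma$ small.

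Consider the logical points whose vector $\mathbf a$ has support $S$. A mode in $S$ behaves as in the dense ensemble. A mode outside $S\cup\partial S$ receives no randomness, and costs a constant factor. A mode in $\partial S$ gains a factor of order $u$, because $q_i=0$ is only one value on a grid of spacing $u$. If $S$ is not small, expansion makes $\partial S$ a fixed fraction of the complement of $S$, so the gains win. If $S$ is small, the distance of $C$ forces many other modes to carry a large displacement, with the same effect. Lowering $u$ therefore improves the bound without changing any weight.

One difficulty has no counterpart in [18]. We must sum characteristic functions of operators built from typical projections. These are neither radial nor products, while the expected counting measure is singular. The energy constraint solves this problem: by (H), it makes the functions smooth enough for Lemma 3.

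## VI. Interlude: expansion of the skeleton

**Definition 6 (Good pair).** Let $0<\zeta\le1$. The pair $(C,\mathcal G)$ is *$\zeta$-good* if every $S\subseteq[n]$ satisfies
$$\max\{|\partial S|,\ d_H-|S|\}\ge\zeta\,(n-|S|).$$

We use two published results.

- For every prime $d$ there are $w_0$, $\delta_0>0$ and an infinite family of $[[n_0,\ge n_0/2,\ge\delta_0n_0]]_d$ stabilizer codes whose check matrices have row and column weights at most $w_0$ [14].
- There is $0<h\le1$ such that, for every large even $n$, some 3-regular graph on $n$ vertices satisfies $|\partial S|\ge h\min\{|S|,n-|S|\}$ for all $S$. This follows from the edge expansion of random regular graphs [23].

**Lemma 5 (Two families of good pairs).** *Let $0<R\le R_{\max}$ and fix a prime $d\ge4^{R_{\max}}$. There are two sequences of pairs $(C,\mathcal G)$, with $n\to\infty$ and with rates $\frac Kn\log d$ that tend to $R$ from below, such that:*

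1. *In the first, the pairs are $\zeta$-good with $\zeta=h\delta_0R/(4\log d)$. Every $\Lambda_X$ is $(w,L)$-sparse with $w=4(w_0+2)$ and $L=5d^2\sqrt{2w}/u$.*
2. *In the second, the pairs are $(1/n)$-good. For a dense set of label matrices $X$, the lattice $\Lambda_X$ is a chain lattice.*

*Proof.* 1) Take a code of the family above, with $K\ge n_0/2$. Let $n$ be the least even integer that is at least $K\log d/R$, so that $n\ge n_0$. Add $n-n_0$ qudits, each fixed by a check of weight one. The distance is unchanged, so $d_H\ge\delta n$ for large $n$, where $\delta=\delta_0R/(2\log d)$. Let $\mathcal G$ be a 3-regular expander.

If $|S|\le\delta n/2$, then $d_H-|S|\ge\delta n/2$. Otherwise $|\partial S|\ge h\min\{\delta n/2,\,n-|S|\}$. In both cases the condition holds with $\zeta=h\delta/2$.

The lattice $C+d\mathbb Z^{2n}$ is generated by $d$ times the coordinate vectors, together with the checks lifted to $\{0,\dots,d-1\}$. The map $\Gamma_X$ enlarges each support by at most its neighborhood. It produces coordinates of absolute value at most $5d^2/u$. This gives $w$ and $L$.

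2) Let $K=\lfloor nR/\log d\rfloor$, let $C$ be spanned by the vectors $(\mathbf 0,\mathbf e_i)$ with $i>K$, and let $\mathcal G$ be the path. Then $d_H=1$, and $|\partial S|\ge1$ for every non-empty proper $S$. So the pair is $(1/n)$-good.

The lattice $\Lambda_X$ is generated by vectors of weight one and by the vectors $\mathbf v_i=\Gamma_X(d\mathbf e_i,\mathbf 0)$, which are supported in $\{i-1,i,i+1\}$. Suppose that $X_{i,i+1}\in\mathbb Z[1/2]$ for odd $i$ and $X_{i,i+1}\in\mathbb Z[1/3]$ for even $i$. Such matrices are dense. For $1<i<n$ there are coprime integers $m_-,m_+$ with $m_\pm X_{i,i\pm1}\in\mathbb Z$. The lattice vector
$$m_\pm\mathbf v_i-m_\pm X_{i,i\pm1}\,\Gamma_X(\mathbf 0,d\mathbf e_{i\pm1})$$
vanishes on the mode $i\pm1$, so it is supported on two consecutive modes. By Bézout's identity, these two vectors and those of weight one generate $\mathbf v_i$. ∎

## VII. The detailed proof

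### A. The mean value inequality

**Lemma 6.** *If $(C,\mathcal G)$ is $\zeta$-good, then every Schwartz function $f$ on $\mathbb R^{2n}$ satisfies*
$$\mathbb E_X\sum_{\mathbf x\in\Lambda_X^\perp\setminus\Lambda_X}|f(\mathbf x)|^2\le M\,(1+2\kappa u^\zeta)^n\,\langle f,J^{\otimes n}f\rangle .$$

*Proof.* The logical points are the images under $\Gamma_X$ of the cosets $\mathbf c+d\mathbb Z^{2n}$ with $\mathbf c\in C^\perp\setminus C$. There are fewer than $d^{n+K}=d^nM$ such cosets. Fix one of them and fix $S\subseteq[n]$. Let $\Sigma_S$ be the expected contribution of the points $(\mathbf a,\mathbf b)$ of this coset for which $\mathbf a$ has support $S$.

We may assume that the first component of $\mathbf c$ vanishes outside $S$, for otherwise $\Sigma_S=0$. By Lemma 4, summing over $\mathbf b$ and averaging over $X$ turns each coordinate $p_i$ with $i\in S\cup\partial S$ into an integral against $\frac ud\,dp_i$. The other coordinates $p_i=b_i/u$ remain discrete. Hence $\Sigma_S$ is at most the integral of $|f|^2$ against a product measure, whose factor on the mode $i$ is:

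- $\mu_1$ if $i\in S$, since $q_i=ua_i/d$ ranges over a progression of step $u$;
- $\mu_2$ if $i\in\partial S$;
- $\mu_4$ if $i\notin S\cup\partial S$ and $i$ is in the support of $\mathbf c$, since then $b_i\not\equiv0\pmod d$;
- $\mu_3$ otherwise.

The modes of type $\mu_2$ or $\mu_4$ include all of $\partial S$, and all of the support of $\mathbf c$ outside $S$. Their number is therefore at least $\max\{|\partial S|,d_H-|S|\}\ge\zeta(n-|S|)$. Lemma 3 gives
$$\Sigma_S\le d^{-n}(1+\kappa u)^{|S|}(\kappa u^\zeta)^{n-|S|}\langle f,J^{\otimes n}f\rangle .$$
The sum over $S$ is $d^{-n}(1+\kappa u+\kappa u^\zeta)^n\langle f,J^{\otimes n}f\rangle$. We conclude by using $u\le u^\zeta$ and summing over the cosets. ∎

### B. The coding theorem

**Theorem 2.** *For every $R_{\max}>0$ there is an integer $w$ with the following property. Let $0<R\le R_{\max}$, $0<\varepsilon\le1/2$ and $\sigma>0$. Let $\mathcal N$ be a single-mode channel and $\rho$ an envelope. Then there are a number $L$ and a sequence of $(w,L)$-sparse GKP lattices, with $n\to\infty$ and rates tending to $R$, such that:*

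1. *The distance satisfies $\displaystyle\Delta^2\ge\frac n{\pi e}\,2^{-R-\varepsilon}$.*
2. *If $R\le\log(1/e\sigma^2)-\varepsilon$, lattice decoding on the displacement channel fails with exponentially small probability.*
3. *If $R\le I_c(\rho,\mathcal N)-\varepsilon$, the sequence is reliable for $\mathcal N$ with envelope $\rho$.*

*One can take $L\le\varepsilon^{-c}$, where $c$ is bounded as long as $R_{\max}$ is fixed, $\bar n$ is bounded, and $R$ and $\sigma$ stay in compact subsets of $(0,\infty)$. Statements 1–3 also hold for a sequence of chain lattices with rates tending to $R$.*

*Proof.* Put $\gamma=\varepsilon/5$ and take either family of Lemma 5. In both, $M\le2^{nR}$.

**Three test functions.** Let $t_1=e\,2^{R+\varepsilon}$ and $t_2=1/(2\sigma^2)$. For $j=1,2$ put $F_j(\mathbf x)=e^{-\pi t_j\|\mathbf x\|^2}$, so that $\int F_j=t_j^{-n}$.

The third function comes from the channel. Let $V:L^2(\mathbb R^n)\to\mathcal H_B\otimes\mathcal H_E$ be the $n$-th tensor power of a Stinespring isometry of $\mathcal N$, and put $Y=V\varrho^{1/2}$. Let $\Pi_A$ project onto the states with at most $n(\bar n+1)$ photons. Let $\Pi_B$ and $\Pi_E$ be the $\gamma$-typical projections of the two outputs $\varrho_B$ and $\varrho_E$. They satisfy
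$$\Pi_B\varrho_B\Pi_B\le2^{-n(H_B-\gamma)}I,\qquad\operatorname{rank}\Pi_E\le2^{n(H_E+\gamma)}.$$
By the law of large numbers, each of the three projections has probability tending to 1. Hence
$$Y'=(\Pi_B\otimes\Pi_E)\,Y\,\Pi_A\quad\text{satisfies}\quad\|Y-Y'\|_2\to0. \tag{1}$$

Choose an orthonormal basis $(e_k)$ of the range of $\Pi_E$, and define
$$Y_k=(I\otimes\langle e_k|)Y',\qquad A_{kl}=Y_k^\dagger Y_l,\qquad F_3(\mathbf x)=\sum_{k,l}\big|\operatorname{Tr}[D(\mathbf x)A_{kl}]\big|^2 .$$
The operator $\sum_kY_kY_k^\dagger$ has trace at most 1 and is bounded by $\Pi_B\varrho_B\Pi_B$. By (H),
$$\int F_3=\sum_{k,l}\|A_{kl}\|_2^2=\operatorname{Tr}\Big(\sum_kY_kY_k^\dagger\Big)^2\le2^{-n(H_B-\gamma)}. \tag{2}$$

**Choice of the lattice.** Each $F_j$ is a finite sum of functions $|f|^2$ with $f$ Schwartz. We claim that all these $f$ satisfy
$$\langle f,J^{\otimes n}f\rangle\le e^{c_0\theta n}\|f\|^2, \tag{3}$$
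where $c_0\ge1$ is a locally bounded function of $t_1,t_2,\bar n$.

For $F_1$ and $F_2$, the function $f$ is a tensor power of a fixed Gaussian, and we use $J\le1+7\theta(1+\mathsf H)^3$. For $F_3$, we have $A_{kl}=\Pi_AA_{kl}\Pi_A$. By (H), $f$ is then a combination of products of eigenfunctions whose eigenvalues $m_1,\dots,m_n$ have sum at most $2n(\bar n+1)$. On such a product, $J^{\otimes n}$ has eigenvalue
$$\prod_i\big(1+\theta(1+m_i)\big)^3\le e^{3\theta n(2\bar n+3)}.$$
This proves (3).

Now choose $\theta=\gamma/(3c_0)$ and $u=(\gamma/6\kappa)^{1/\zeta}$. For the first family, Lemma 5 then gives the announced $w$ and $L$. Lemma 6 and (3) bound the expected sum of $F_j$ over the logical points by $Me^{2\gamma n/3}\int F_j\le M2^{\gamma n}\int F_j$. By Markov's inequality, with probability at least $1/4$,
$$\sum_{\mathbf x\in\Lambda_X^\perp\setminus\Lambda_X}F_j(\mathbf x)<4M\,2^{\gamma n}\int F_j\qquad(j=1,2,3). \tag{4}$$
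The sums in (4) converge uniformly for bounded $X$, so they are continuous in $X$. Thus (4) holds on a non-empty open set of label matrices. For the second family we may therefore take $X$ in the dense set of Lemma 5. Fix such an $X$ and write $\Lambda=\Lambda_X$.

**Proof of 1.** A point with $\|\mathbf x\|^2\le n/(\pi t_1)$ has $F_1(\mathbf x)\ge e^{-n}$. By (4), the number of such logical points is less than
$$4e^n2^{n(R+\gamma)}t_1^{-n}=4\cdot2^{-4\gamma n}.$$
For large $n$ there are none.

**Proof of 2.** Let $r^2=(1+\gamma)n\sigma^2/\pi$. The event $\|\mathbf z\|>r$ has exponentially small probability. Outside this event, an error requires a logical point within distance $r$ of $\mathbf z$. For a fixed $\mathbf x$,
$$\mathbb P\{\|\mathbf z-\mathbf x\|\le r\}\le e^{\pi r^2/\sigma^2}\,\mathbb E\,e^{-\pi\|\mathbf z-\mathbf x\|^2/\sigma^2}=e^{(1+\gamma)n}2^{-n}F_2(\mathbf x).$$
By (4), the sum over the logical points is at most
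$$4\,(e\sigma^22^R)^n(2e)^{\gamma n}\le4\cdot2^{-2\gamma n}.$$

**Proof of 3: decoupling.** For an operator $Z$ defined on $\mathbb C^M$, write $|Z\rangle=\sum_j|j\rangle\otimes Z|j\rangle$. The first factor is the reference system. Let $\tau_{\mathbf s}$ and $\tau'_{\mathbf s}$ be the unnormalized reduced states of $|YW_{\mathbf s}^\dagger\rangle$ and $|Y'W_{\mathbf s}^\dagger\rangle$ on the reference and the environment. For such a state put
$$\Omega(\tau)=\tau-\frac IM\otimes\operatorname{Tr}_{\rm ref}\tau .$$

In the basis $(e_k)$, the $(k,l)$ block of $\Omega(\tau'_{\mathbf s})$ is the transpose of $(W_{\mathbf s}A_{lk}W_{\mathbf s}^\dagger)^\circ$. The operator $\Omega(\tau'_{\mathbf s})$ has rank at most $M\operatorname{rank}\Pi_E$. The Cauchy–Schwarz inequality, Lemma 2, (4) and (2) give
$$\mathbb E_{\mathbf s}\|\Omega(\tau'_{\mathbf s})\|_1^2\le\operatorname{rank}\Pi_E\sum_{\mathbf x\in\Lambda^\perp\setminus\Lambda}F_3(\mathbf x)\le4\cdot2^{n(R+H_E-H_B+3\gamma)}\le4\cdot2^{-2\gamma n}. \tag{5}$$

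If $Z$ is Hilbert–Schmidt and $Z^\dagger$ maps continuously into the Schwartz space, Lemma 1 gives
$$\mathbb E_{\mathbf s}\|ZW_{\mathbf s}^\dagger\|_2^2=\|Z\|_2^2. \tag{6}$$
Moreover,
$$\|\tau_{\mathbf s}-\tau'_{\mathbf s}\|_1\le\big(\|YW_{\mathbf s}^\dagger\|_2+\|Y'W_{\mathbf s}^\dagger\|_2\big)\,\|(Y-Y')W_{\mathbf s}^\dagger\|_2 .$$
By (6), the mean of the right-hand side is at most $2\|Y-Y'\|_2$. The map $\Omega$ at most doubles the trace norm. Together with (1) and (5), this shows that
$$\mathbb E_{\mathbf s}\|\Omega(\tau_{\mathbf s})\|_1\le\xi^2$$
for some positive sequence $\xi=\xi_n\to0$.

**Proof of 3: choice of the syndrome.** Put $T_{\mathbf s}=\varrho^{1/2}W_{\mathbf s}^\dagger$. The hypothesis $I_c>0$ implies $\bar n>0$. By (6), we have $\mathbb E\|T_{\mathbf s}\|_2^2=1$ and $\mathbb E\operatorname{Tr}[\hat NT_{\mathbf s}T_{\mathbf s}^\dagger]=n\bar n$. Comparing means, we find an $\mathbf s$ with $T_{\mathbf s}\ne0$ and
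$$\frac{\|\Omega(\tau_{\mathbf s})\|_1}{\xi}+\frac{\operatorname{Tr}[\hat NT_{\mathbf s}T_{\mathbf s}^\dagger]}{n\bar n}\le(1+\xi)\,\|T_{\mathbf s}\|_2^2 .$$
Let $T=T_{\mathbf s}/\|T_{\mathbf s}\|_2$, and let $\tau$ be the corresponding normalized state. For large $n$,
$$\|\Omega(\tau)\|_1\le2\xi,\qquad\operatorname{Tr}[\hat NTT^\dagger]\le(1+\xi)\,n\bar n. \tag{7}$$
By the first inequality and Uhlmann's theorem [19], there is a decoder with the following effect. When the second half of $|T\rangle$ is sent through $\mathcal N^{\otimes n}$ and decoded, the result has fidelity $1-o(1)$ with the maximally entangled state $|I\rangle/\sqrt M$.

**Proof of 3: the encoder.** It remains to replace $T$ by an isometry. Let $G=T^\dagger T$ and $\nu=\sqrt{2\xi}$. Tracing out the environment in (7) gives $\|G-I/M\|_1\le\nu^2$. Let $P$ project onto the eigenspaces of $G$ with eigenvalue at least $(1-\nu)/M$. Its rank $M'$ is at least $(1-\nu)M$.

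The map $U=TG^{-1/2}P$ is an isometry from the range of $P$ into $\mathcal C(\Lambda,\mathbf s,\rho)$. It satisfies
$$\frac{\langle T|U\rangle}{\sqrt{M'}}=\frac{\operatorname{Tr}[G^{1/2}P]}{\sqrt{M'}}\ge1-\nu,\qquad\frac{UU^\dagger}{M'}\le\frac{TT^\dagger}{(1-\nu)^2}.$$
So $|U\rangle/\sqrt{M'}$ is $o(1)$-close to $|T\rangle$. Likewise $|P\rangle/\sqrt{M'}$ is $o(1)$-close to $|I\rangle/\sqrt M$. The same decoder therefore gives entanglement fidelity $1-o(1)$ for the encoder $U$. The second inequality and (7) give the bound on the photon number. ∎

### C. The pure-loss channel

*Proof of Theorem 1.* Let $\rho$ be thermal with mean photon number $\bar n<N$. The two outputs of the pure-loss channel are thermal, with means $\eta\bar n$ and $(1-\eta)\bar n$. Thus $I_c(\rho,\mathcal N)=Q(\eta,\bar n)$. This tends to $Q(\eta,N)$ as $\bar n\to N$, and it never exceeds the unconstrained capacity $\log\frac\eta{1-\eta}$. Apply Theorem 2 with $R_{\max}=\log\frac\eta{1-\eta}$ and $R=Q(\eta,\bar n)-\varepsilon$. The weight $w$ then depends only on $\eta$. Since $\bar n<N$, the photon budget is met for large $n$. ∎

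*Remark.* Weight two is the least possible for statement 1. A lattice generated in weight one is a direct sum of single-mode lattices. On a mode of logical dimension $m\ge2$, the dual lattice has covolume $1/m$. Its shortest vector is logical, and has norm less than 1 by Hermite's bound.

## VIII. Conclusions

Finite-energy GKP codes achieve the energy-constrained quantum capacity of the pure-loss channel, and they do so with generators of fixed weight. As for LDA lattices, a fixed expanding skeleton suffices, and the gap to capacity is paid for by the size of the entries.

The result has the following limits.

- We give no efficient encoder or decoder.
- The generators are long compared with the amplitude of a finite-energy codeword. With a thermal envelope, the operators that stabilize the code are the conjugates $e^{-\beta\hat N}D(\boldsymbol\lambda)e^{\beta\hat N}$ [21]. They act on the same modes as $D(\boldsymbol\lambda)$ but are not unitary.
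- For chain lattices the length of the generators grows with $n$. These codes have logical operators of small weight, as one expects in one dimension [24]. They are good because those operators are very long displacements.
- For channels with thermal or displacement noise, Theorem 2 gives achievable rates only. Their capacity is unknown; see [25], [26] for recent bounds.

It would be interesting to find the least generator length for a given weight and gap, and to know whether iterative decoding reaches the same rates.

## Appendix A. Proof of Lemma 1

By the normal form of alternating integer matrices, a symplectic map takes $\Lambda$ to $\bigoplus_i(m_i\mathbb Z\times\mathbb Z)$, with $\prod_im_i=M$. Symplectic maps are implemented by unitaries that preserve the Schwartz space [22, Ch. 4]. By taking tensor products, it is enough to treat one mode, with $\Lambda=m\mathbb Z\times\mathbb Z$ and $\Lambda^\perp=\mathbb Z\times\frac1m\mathbb Z$. Put
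$$(W\psi)_j=(2\pi)^{1/4}\sum_{k\in\mathbb Z}\psi\big(\sqrt{2\pi}\,(j+km)\big),\qquad j\in\mathbb Z/m\mathbb Z .$$
The two generators of $\Lambda^\perp$ act as the shift and clock matrices, which proves property 1. For $\mathbf s=(q,p)$, Parseval's identity shows that the mean of $\|W_{\mathbf s}\psi\|^2$ over $p\in[0,1/m)$ is
$$\sqrt{2\pi}\sum_{l\in\mathbb Z}\big|\psi(\sqrt{2\pi}\,(l-q))\big|^2 .$$
Integrating over $q\in[0,1)$ gives $\|\psi\|^2$. ∎

## Appendix B. Proof of Lemma 2

For an operator $B$ of the same form as $A$, put $\varphi_B(\mathbf s)=\operatorname{Tr}[W_{\mathbf s}BW_{\mathbf s}^\dagger]$. By Lemma 1 and polarization, $\varphi_B$ is $\Lambda^\perp$-periodic and has mean $\operatorname{Tr}B$.

For $\boldsymbol\lambda\in\Lambda$ we have $W_{\mathbf s}D(\boldsymbol\lambda)=c_{\boldsymbol\lambda}e^{2\pi i\omega(\boldsymbol\lambda,\mathbf s)}W_{\mathbf s}$, with $|c_{\boldsymbol\lambda}|=1$. These exponentials are all the characters of $\mathbb R^{2n}/\Lambda^\perp$. Hence the Fourier coefficients of $\varphi_B$ have moduli $|\operatorname{Tr}[D(\boldsymbol\lambda)B]|$, and
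$$\mathbb E_{\mathbf s}|\varphi_B(\mathbf s)|^2=\sum_{\boldsymbol\lambda\in\Lambda}\big|\operatorname{Tr}[D(\boldsymbol\lambda)B]\big|^2. \tag{8}$$

For $\mathbf x\in\Lambda^\perp$, the operators $P_{\mathbf x}W_{\mathbf s}$ and $W_{\mathbf s}D(\mathbf x)$ differ by a phase. Expanding in the orthogonal basis of Lemma 1 gives
$$\big\|(W_{\mathbf s}AW_{\mathbf s}^\dagger)^\circ\big\|_2^2=\frac1M\sum_{\mathbf x}\big|\varphi_{D(\mathbf x)A}(\mathbf s)\big|^2,$$
where $\mathbf x$ runs over representatives of the non-zero classes of $\Lambda^\perp/\Lambda$. Apply (8) to each term. ∎

## Appendix C. Proof of Lemma 3

First let $n=1$, and write $\|f\|_*^2=\langle f,(1+\mathsf H)^3f\rangle$. The coordinates and the partial derivatives are linear combinations of the ladder operators of $\mathsf H$. So $\|f\|_*$ controls the $L^2$ norm of any product of at most three of them applied to $f$. Together with the Sobolev embedding $H^2(\mathbb R^2)\subset L^\infty$, this gives an absolute constant $C_0\ge1$ such that
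$$2\|f\|\,\|\partial_qf\|\le C_0\|f\|_*^2,\qquad 5\sup_{q,p}\,(1+p^2)|f(q,p)|^2\le C_0\|f\|_*^2 .$$
We also have $\|f\|^2\le\langle f,Jf\rangle$ and $C_0\|f\|_*^2\le\frac\kappa d\langle f,Jf\rangle$.

Put $\phi(q)=\int|f(q,p)|^2dp$, so that $\int|\phi'|\le2\|f\|\,\|\partial_qf\|$. On each interval of length $u$, the value of $\phi$ at an endpoint is at most the mean of $\phi$ plus the integral of $|\phi'|$. Therefore
$$u\sum_k\phi(q_0+uk)\le\|f\|^2+u\int|\phi'|,\qquad\phi(0)\le\int|\phi'| .$$
These inequalities give the bounds for $\mu_1$ and $\mu_2$. The bounds for $\mu_3$ and $\mu_4$ follow from the pointwise estimate and from $\sum_{b\ne0}(1+b^2/u^2)^{-1}\le4u^2$.

Now let $n$ be arbitrary. On the span of finitely many eigenfunctions of $\mathsf H$, each single-mode bound is an inequality between positive semidefinite matrices. Such inequalities are preserved by tensor products. This proves the lemma for finite combinations of products of eigenfunctions. The eigenfunction expansion of a Schwartz function converges pointwise, and truncating it does not increase $\langle f,J^{\otimes n}f\rangle$. Fatou's lemma completes the proof. ∎
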